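\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{example}[lem]{Example}
\theoremstyle{remark}
\newtheorem{notation}[lem]{Notation}
\newtheorem{rem}[lem]{Remark}
\newcommand{\R}{\mathfrak{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\DG}{\mathrm{DG}}
\newcommand{\pb}{\mathrm{pb}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ty}[1]{\mathsf{#1}}

\begin{document}
\title{Sharp bounds in the braid equation\\ for minimally dominant elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Malten showed that a high power of the braid of a minimally or maximally dominant element of a twisted finite Coxeter group has the largest possible Deligne-Garside factor. This ``braid equation'' underlies the cross sections of He-Lusztig and Sevostyanov. His bound on the exponent is quadratic in the rank.

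We prove that in irreducible type the exponent $h-1$ suffices for all minimally dominant elements, where $h$ is the Coxeter number. This is optimal in every type $\ty A_n$. For maximally dominant elements of Weyl groups, an exponent of the order of the square root of the rank suffices. Conversely, we show that no firmly convex solution of the braid equation is shorter than the minimally dominant elements of its class, an inequality that Malten left open.
\end{abstract}

\tableofcontents

\section{Introduction}

Geck and Michel \cite{GM} found in each conjugacy class of a finite Coxeter group an element whose braid has a power equal to a product of full twists of nested parabolic subgroups. He and Nie \cite{HN} later constructed such elements from the eigenspaces of the reflection representation. Elements of this kind give the cross sections in reductive groups due to He-Lusztig \cite{HL} and Sevostyanov \cite{Se}. Malten \cite{M1,M2} derived both constructions from one equation in the braid monoid, and found a large class of solutions. We study how large the exponent in this equation needs to be, and how short a solution can be.

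\begin{notation}
We follow \cite{M1}. Let $W=\Omega\ltimes\tilde W$ be a twisted finite Coxeter group, with reflection representation $V$ of dimension $\rk$, roots $\R=\R_+\sqcup\R_-$ and dominant chamber $C$. For $w\in W$ let $\R_w=\R_+\cap w^{-1}\R_-$, let $\R^w$ be the set of fixed roots, and let $V_w=\mathrm{im}(1-w)$. The \emph{argument} of an eigenvalue $\exp(\pm2\pi\ii\theta)$ is $\theta\in[0,1/2]$.

We write $b_w$ for the reduced braid of $w$, and $b_i$ for that of the simple reflection $s_i$. A set $J$ of simple roots determines a subsystem $\R_J$, a subgroup $W_J$ with longest element $w_J$, a braid subgroup $\Br_J$ and the braid $\Delta_J=b_{w_J}$. For the set of all simple roots we write $w_\circ$ and $\Delta$. The \emph{Deligne-Garside factor} $\DG(b)$ of a positive braid $b$ is the greatest common right divisor of $b$ and $\Delta$, viewed as a braid or as an element of $\tilde W$.
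\end{notation}

\begin{defn}[\cite{M1}]
A root is \emph{stable} under $w$ if all roots in its $w$-orbit have the same sign. The element $w$ is \emph{convex} if its stable roots form a standard parabolic subsystem $\R_J$, and \emph{firmly convex} if moreover $\R_J=\R^w$. The \emph{braid equation} for a convex element is
\begin{equation}\tag{$*$}\label{star}
\DG(b_w^d)=\pb(w),\qquad\text{where }\pb(w):=w_\circ w_J .
\end{equation}
For convex elements we write $w\sim w'$ if they are joined, through convex elements, by \emph{cyclic shifts} $xy\mapsto yx$ in which both products are reduced.
\end{defn}

\begin{defn}[\cite{M1}]
The element $w$ is \emph{dominant} if $\overline C$ contains a nonempty open subset of $V_w$. It is \emph{minimally} (resp.\ \emph{maximally}) \emph{dominant} if it has the least (resp.\ greatest) length among its dominant $\tilde W$-conjugates.

A point of a subspace is \emph{regular} if it is orthogonal only to those roots which are orthogonal to the whole subspace. An \emph{anisotropic braiding sequence} for $w$ consists of orthogonal $w$-stable subspaces $V_1,\dots,V_r$ of $V$ such that all eigenvalues on $V_j$ have the same argument $\theta_j>0$, each $F_j:=V_1+\dots+V_j$ has a regular point in $\overline C$, and only fixed roots are orthogonal to $F_r$. The space $V_j$ is \emph{redundant} if $F_{j-1}$ and $F_j$ are orthogonal to the same roots.
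\end{defn}

Elements with such a sequence are dominant, and dominant elements are firmly convex \cite[\S3.1]{M1}. The main theorem of \cite{M1} gives \eqref{star} for $d\geq\mathrm{ord}(w)$ when $w$ has an anisotropic braiding sequence. If $w\sim w'$ with $w'$ minimally or maximally dominant, it gives \eqref{star} for
\begin{equation}\label{old}
d>|\R_+\setminus\R_J|-\ell(w).
\end{equation}

Duan \cite{Du} has since treated the braids of elements in good position, and Nie-Tan-Yu \cite{NTY} obtained cross sections from a different notion of convexity. Neither class contains all elliptic elements of minimal length \cite[\S3]{NTY}, and we know of no earlier improvement of \eqref{old}, even for those elements. The same quadratic count appears in the bound of Birman-Ko-Lee \cite{BKL} on the number of cyclings needed to raise the infimum of a braid.

\begin{notation}
For irreducible $\tilde W$, let $h$ be the order on $V$ of a twisted Coxeter element of the coset $\tilde Ww$. Without a twist this is the Coxeter number. It is $2n$ or $2n-2$ in type $^2\ty A_{n-1}$, for $n$ odd or even respectively. It is $2n$, $12$, $18$, $24$, $2m$ in types $^2\ty D_n$, $^3\ty D_4$, $^2\ty E_6$, $^2\ty F_4$, $^2\ty I_2(m)$.
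\end{notation}

\begin{thm*}
Let $w$ be a convex element of a twisted finite Coxeter group $W$.
\begin{enumerate}[\normalfont(i)]
\item Suppose that $w$ has a nonempty anisotropic braiding sequence, and let $\theta$ be the least argument of a member that is not redundant. Then \eqref{star} holds if and only if $d\geq1/(2\theta)$.
\item Suppose that $\tilde W$ is irreducible and that $w\sim w'$ with $w'$ minimally dominant. Then \eqref{star} holds for all
\[d\geq h-1.\]
In particular, $\Delta$ divides $b_w^{h-1}$ for every elliptic element of minimal length.
\item Suppose that $W$ preserves an irreducible crystallographic root system and that $w\sim w'$ with $w'$ maximally dominant. Let $\nu$ be the number of distinct orders of eigenvalues $\neq1$ of $w$. Then \eqref{star} holds for all $d\geq5\nu$.
\item Conversely, if $w$ is firmly convex and satisfies \eqref{star} for some $d$, then $\ell(w)\geq\ell(w')$ for every minimally dominant $\tilde W$-conjugate $w'$ of $w$.
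\end{enumerate}
\end{thm*}

The orders $o$ in (iii) satisfy $\sum\varphi(o)\leq\rk$, where $\varphi$ is Euler's function. Only $O(x)$ integers have $\varphi(o)\leq x$ \cite{Ba}, so $\nu=O(\sqrt{\rk})$.

Part (iv) is the inequality raised in open problem (vi) of \cite[\S1]{M1}. It was known there for the Weyl group classes in Sevostyanov's case-by-case work, by way of transverse slices. Our proof is uniform. It follows that, among the slices which \cite{M2} attaches to the firmly convex solutions in a given class, those of the minimally dominant elements have the least dimension.

\begin{example}
Consider $w=s_1\cdots s_n$ in type $\ty A_n$. Here \eqref{old} requires $d>n(n-1)/2$, and (ii) requires $d\geq n$. The roots $\alpha_1,w\alpha_1,\dots,w^{n-1}\alpha_1$ are all positive, so \eqref{star} fails for $d=n-1=h-2$ by Lemma \ref{lem:basic}(i). Hence the bound in (ii) is attained in every rank.
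\end{example}

\begin{example}
The element $s_3s_4s_1s_2s_3$ in type $\ty A_4$ has cycle type $(3,2)$ and no stable roots, so it is firmly convex. The minimally dominant elements of its class have length $7$. Thus \eqref{star} cannot be dropped from (iv).
\end{example}

Part (i) refines the rotation argument of \cite[\S5]{HN} (see also \cite[\S2]{NTY}), and part (iv) rests on a discrete Sturm-Hurwitz theorem. For (ii) and (iii), the difficulty is that many cyclic shifts may separate $w$ from an element in good position, and each may raise the exponent. We avoid counting them by letting braids act on complexes over a zigzag algebra. A failure of \eqref{star} yields a complex whose lowest degree stays constant under $d$ applications of the braid. Taking a cone moves this complex into a smaller parabolic subcategory, and shortens the constant stretch by an amount that does not depend on the conjugating braid.

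\begin{rem}
Two questions are not settled here. We do not obtain a linear exponent for arbitrary solutions of \eqref{star}. Nor do we decide the stronger form of Malten's problem (vi), which asks whether every firmly convex solution is a cyclic shift of a dominant element.
\end{rem}

\section{Sequences of eigenvectors}

In this section we prove part (i) of the Theorem, and move minimally and maximally dominant elements into good position. We begin with some elementary facts; the first and third are contained in \cite[\S4]{M1}. Note that a convex element $w$ permutes the simple roots in $J$, so $b_w$ commutes with $\Delta_J$ and $b_w\Delta_J=b_{ww_J}$.

\begin{lem}\label{lem:basic}
Let $w$ be convex with stable roots $\R_J$, and let $N_k$ be the inversion set of $\DG(b_w^k)$.
\begin{enumerate}[\normalfont(i)]
\item We have $N_0=\varnothing$, $N_1=\R_w$ and $N_k\subseteq N_{k+1}\subseteq\R_w\cup w^{-1}N_k$. In particular $\gamma\notin N_d$ if $\gamma,w\gamma,\dots,w^d\gamma$ are all positive.
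\item Let $d\geq1$. If $b_w^d$ or $(b_w\Delta_J)^d$ is right-divisible by $b_i$ for all $i\notin J$, then \eqref{star} holds.
\item If $w=xy$ and $w'=yx$ are reduced and $w'$ is convex with stable roots $\R_{J'}$, then $b_w=b_xb_{w'}b_x^{-1}$ and $x$ maps $J'$ onto $J$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the standard identity $\DG(bb')=\DG(\DG(b)b')$.

(i): Up to a twist, $\DG(b_w^{k+1})$ is a reduced product $yw$ with $y$ a right divisor of $\DG(b_w^k)$. Its inversion set is $\R_w\sqcup w^{-1}\R_y$. It contains $N_k$ because $b_w^k$ right-divides $b_w^{k+1}$.

(ii): For some $n\geq1$ the braid $\Delta_J^nb_w^d=b_w^d\Delta_J^n$ is right-divisible by every generator, hence by $\Delta$. As $\DG(\Delta_J^n)=\Delta_J$, the same holds for $n=1$. Since $\Delta=b_{\pb(w)}\Delta_J$, cancelling $\Delta_J$ shows that $b_{\pb(w)}$ right-divides $b_w^d$. So $N_d\supseteq\R_+\setminus\R_J$, and (i) gives equality.

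(iii): As $\R_x\subseteq\R_{w'}$, the element $x$ sends positive stable roots of $w'$ to positive stable roots of $w$. Likewise $y$ maps in the opposite direction. So $x$ is a bijection between these two positive systems.
\end{proof}

\subsection{Rotations}

\begin{defn}
A \emph{leading sequence} for $u\in W$ consists of vectors $z_1,\dots,z_r\in V\otimes\mathbb C$, possibly zero, and numbers $\theta_j\in[0,1/2]$ with $uz_j=\exp(2\pi\ii\theta_j)z_j$, subject to one condition. For each positive root $\beta$ the numbers $(\beta,z_j)$ are not all zero, and the first nonzero one has positive real part. We denote its index by $j(\beta)=j(-\beta)$.
\end{defn}

By induction on $j$, the roots orthogonal to $z_1,\dots,z_j$ form a $u$-stable standard parabolic subsystem, which we call $\R_{I_j}$.

\begin{lem}\label{lem:rotation}
Let $\delta$ be a twist and let $u\in\tilde W\delta$ have a leading sequence. Given integers $m,e\geq0$, set $t_j:=2m\theta_j-e$ and define $g$ by $b_u^m=g\Delta^e\delta^m$.
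\begin{enumerate}[\normalfont(i)]
\item If all $t_j\geq0$ then $g$ is positive, and if all $t_j\leq0$ then $g^{-1}$ is positive.
\item If $t_1=0$ then $g\in\Br_{I_1}$.
\item We have $\ell(u)=\sum_{\beta\in\R}\theta_{j(\beta)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M$ be the complement of the complexified root hyperplanes. A path in $M$ whose endpoints have real parts in chambers determines a braid, which is invariant under homotopy and multiplicative under concatenation \cite{De}. It is read off from the walls crossed by the real part. A crossing of $\beta^\perp$ counts as positive when the phase of $(\beta,\cdot)$ is increasing. In particular, a path from $\tau C$ to $\tau xC$ which crosses each hyperplane at most once, and positively, determines $b_x$.

For $s\in\mathbb R^r$ put $z(s):=\sum_j\varepsilon^j\exp(\pi\ii s_j)z_j$. As $\varepsilon\to0$ we have
\[\varepsilon^{-j(\beta)}\bigl(\beta,z(s)\bigr)\longrightarrow\exp(\pi\ii s_{j(\beta)})\,(\beta,z_{j(\beta)}),\]
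uniformly in $s$ and together with first derivatives. So for small $\varepsilon$ the map $z$ takes values in $M$, and the real part of $z(0)$ lies in $C$. Along any given segment starting at $0$, the crossings of $\beta^\perp$ are positive if $s_{j(\beta)}$ increases, negative if it decreases, and absent if it is constant.

Write $\boldsymbol\theta=(\theta_j)$, $\mathbf t=(t_j)$ and $\mathbf1=(1,\dots,1)$. Then $z(s+2\boldsymbol\theta)=uz(s)$ and $z(s+\mathbf1)=-z(s)$. Since $2\theta_j\leq1$, the segment from $0$ to $2\boldsymbol\theta$ crosses each hyperplane at most once, so it determines $b_u\delta^{-1}$. Hence the segment from $0$ to $2m\boldsymbol\theta$ determines $b_u^m\delta^{-m}$. It is homotopic to the segment from $0$ to $\mathbf t$ followed by the segment from $\mathbf t$ to $\mathbf t+e\mathbf1$. The latter consists of $e$ half-turns and determines $\Delta^e$. So the former determines $g$, which proves (i) and (ii).

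For (iii) take $m=\mathrm{ord}(u)$. The segment from $0$ to $2m\boldsymbol\theta$ crosses $\beta^\perp$ exactly $2m\theta_{j(\beta)}$ times, and it has $m\ell(u)$ crossings in total.
\end{proof}

\begin{defn}
Let $w$ be convex with stable roots $\R_J$, and let $\rho_J$ be the sum of the positive roots of $\R_J$. We say that $w$ is \emph{led by} $z_1,\dots,z_r$ if these vectors are orthogonal to $\R_J$, their arguments $\theta_j$ are nonzero, and $(z_1,\dots,z_r,\rho_J)$ is a leading sequence for $w$.
\end{defn}

Here $\rho_J$ has argument $0$. The same vectors then form a leading sequence for $ww_J$, in which $\rho_J$ has argument $1/2$.

\begin{proof}[Proof of part (i) of the Theorem]
Let $v_j$ be the component in $V_j$ of a regular point of $F_j$ in $\overline C$. Let $z_j\in V_j\otimes\mathbb C$ be an eigenvector for $\exp(2\pi\ii\theta_j)$ with real part $v_j$. If $\beta>0$ is orthogonal to $F_{j-1}$ but not to $F_j$, then $(\beta,v_j)>0$. So $w$ is led by those $z_j$ for which $V_j$ is not redundant.

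If $2d\theta\geq1$, apply Lemma \ref{lem:rotation}(i) with $u=ww_J$, $m=d$ and $e=1$. It shows that $\Delta$ divides $(b_w\Delta_J)^d$, and Lemma \ref{lem:basic}(ii) gives \eqref{star}.

Now suppose $2d\theta<1$. Write $\theta=k/o$ in lowest terms, so that $dk\leq\lceil o/2\rceil-1$. Pick a root $\beta$ with $j:=j(\beta)$ satisfying $\theta_j=\theta$. The numbers $(w^n\beta,z_j)$ are the vertices of a regular $o$-gon, and their real parts have the signs of the roots $w^n\beta$. After replacing $\beta$ by $-\beta$ if necessary, at least $\lceil o/2\rceil$ consecutive vertices lie in the right half-plane. As $w$ moves $k$ vertices at a time, some root $\gamma$ in this orbit has $\gamma,\dots,w^d\gamma$ all positive. It is not stable, so \eqref{star} fails by Lemma \ref{lem:basic}(i).
\end{proof}

\subsection{Averaging}

The next statement follows from the main Lemma of \cite{M1}. We give a short proof, which replaces the gradient flow of \cite{HN} by iteration of the operator $2+w$.

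\begin{lem}\label{lem:average}
Let $w$ be minimally (resp.\ maximally) dominant. Then $w\sim w'$ for a dominant $\tilde W$-conjugate $w'$ that is led by vectors $z_1,\dots,z_r$ with the following properties. The $\theta_j$ are all the nonzero arguments of $w'$, in increasing (resp.\ decreasing) order. A root orthogonal to $z_j$ is orthogonal to the whole eigenspace containing $z_j$.
\end{lem}

\begin{proof}
For a regular point $v$ of $V_w$, let $D(v)=\tau C$, with $\tau\in\tilde W$, be the chamber containing $v+\varepsilon\rho_J$ for small $\varepsilon>0$. The element $w[v]:=\tau^{-1}w\tau$ is dominant, and $wD(v)=D(wv)$.

Suppose that $v':=(2+w)v$ is also regular, and write $D(v')=\tau xC$. A hyperplane separating $D(v)$ from $D(v')$ separates $D(v)$ from $wD(v)$. Hence there is a reduced decomposition $w[v]=xy$, and $w[v']=yx$. So $\ell(w[v'])\leq\ell(w[v])$, and in case of equality $w[v']\sim w[v]$.

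Choose $v\in\overline C\cap V_w$ generically, so that all $v^k:=(2+w)^kv$ with $k\in\mathbb Z$ are regular, and each component $v_j$ of $v$ is regular in its real eigenspace. Then $w[v]=w$. By minimality (resp.\ maximality), $w\sim w[v^k]$ for all $k\geq0$ (resp.\ $k\leq0$).

Write $v_j$ as the real part of an eigenvector $z_j$ for $\lambda_j=\exp(2\pi\ii\theta_j)$. Then $v^k$ is the real part of $\sum_j(2+\lambda_j)^kz_j$, and $|2+\lambda_j|$ is a strictly decreasing function of $\theta_j$. By recurrence on a compact torus, we may let $k\to+\infty$ (resp.\ $-\infty$) so that the phases of all $(2+\lambda_j)^k$ tend to $0$. Eventually each non-fixed root $\beta$ has on $D(v^k)$ the sign of the first nonzero $(\beta,v_j)$. Writing $D(v^k)=\tau C$, the element $w':=w[v^k]$ is led by the vectors $\tau^{-1}z_j$.
\end{proof}

\section{Lengths of solutions}

In this section we prove part (iv) of the Theorem, one orbit of roots at a time.

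\begin{notation}
For a root $\beta$ not fixed by $w$, let $\theta(\beta)$ be the least nonzero argument of an eigenspace of $w$ in which $\beta$ has a nonzero component. For a real function $f$ on $\mathbb Z/n$, let $\mathrm{sc}(f)$ be the number of its cyclic sign changes, zeros being omitted.
\end{notation}

We need a discrete form of the Sturm-Hurwitz theorem. The proof is the classical one \cite{Hu}.

\begin{lem}\label{lem:sturm}
Let $f\neq0$ be a real function on $\mathbb Z/n$ which is a linear combination of characters $p\mapsto\lambda^p$ of argument at least $\theta$. Then $\mathrm{sc}(f)\geq2\theta n$.
\end{lem}

\begin{proof}
Let $\mathrm{sc}(f)=2s$, and choose a half-integer $x_a$ at each sign change. The function
\[T(p):=\prod_{a=1}^{2s}\sin\bigl(\pi(p-x_a)/n\bigr)\]
has no zeros on $\mathbb Z/n$, and $fT$ does not change sign. So $\sum_pf(p)T(p)\neq0$. But $T$ only involves characters of argument at most $s/n$. Hence $s/n\geq\theta$.
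\end{proof}

\begin{prop}\label{prop:orbit}
Let $w$ be a convex element satisfying \eqref{star} for some $d$, and let $O$ be the $w$-orbit of a root $\beta$ that is not stable. Then
\[|O\cap\R_w|\geq\theta(\beta)\,|O|.\]
\end{prop}

\begin{proof}
Let $C_k:=\DG(b_w^k)^{-1}C$, so that $N_k$ is the set of positive roots which are negative on $C_k$. We claim that
\begin{equation}\label{sign}
\text{the sign of a root $\gamma$ on $C_{k+1}$ is the sign of $\gamma$ or of $w\gamma$ on $C_k$.}
\end{equation}
It suffices to consider $\gamma\in N_{k+1}\setminus N_k$. If $k=0$ then $w\gamma$ is a negative root. If $k\geq1$ then $\gamma\notin\R_w$, so $w\gamma\in N_k$ by Lemma \ref{lem:basic}(i). This proves the claim.

Put $n:=|O|$, and for $v\in V$ define $f_v(p):=(w^p\beta,v)$ on $\mathbb Z/n$. Pick $v_k\in C_k$ for $0\leq k<d$, and set $v_d:=-v_0$. By \eqref{star}, the roots in $O$ have the same signs at $v_d$ as on $C_d$. We have $\mathrm{sc}(f_{v_0})=2|O\cap\R_w|$.

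Let $v$ lie on the segment from $v_k$ to $v_{k+1}$. By \eqref{sign}, each nonzero value $f_v(p)$ has the sign of $f_{v_k}(p')$ for some $p'\in\{p,p+1\}$. The map $p\mapsto p'$ weakly preserves the cyclic order, so $\mathrm{sc}(f_v)\leq\mathrm{sc}(f_{v_k})$. By induction,
\[\mathrm{sc}(f_v)\leq2|O\cap\R_w|\]
along the whole polygonal path from $v_0$ to $-v_0$.

The sum $\sum_pf_v(p)$ is linear in $v$, so it vanishes at some point $v$ of this path, say between $v_k$ and $v_{k+1}$. Then $f_v$ only involves characters of argument at least $\theta(\beta)$. If $f_v\neq0$, Lemma \ref{lem:sturm} finishes the proof. If $f_v=0$, then $f_{v_{k+1}}$ is a negative multiple of $f_{v_k}$. By \eqref{sign} the signs of $f_{v_k}$ then alternate, so $\mathrm{sc}(f_{v_k})=n\geq2\theta(\beta)n$.
\end{proof}

\begin{proof}[Proof of part (iv) of the Theorem]
Since $w$ is firmly convex, summing Proposition \ref{prop:orbit} over all orbits gives
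\[\ell(w)\geq\sum_{\beta\in\R\setminus\R^w}\theta(\beta).\]
The right-hand side is invariant under conjugation of $w$. By Lemmas \ref{lem:average} and \ref{lem:rotation}(iii) it is the length of the minimally dominant conjugates, in agreement with the length formula of \cite{M1}.
\end{proof}

\section{Powers of braids acting on complexes}

Throughout this section the Coxeter diagram is simply laced, but it need not be connected. The goal is Proposition \ref{prop:chains}, which bounds the exponent in \eqref{star} in terms of the action on $V$.

\subsection{Zigzag algebras}

We recall the braid action of \cite{KS,HK}; see also \cite[\S2]{LQ}. The \emph{zigzag algebra} $A$ is a graded $\mathbb C$-algebra. It has a basis of orthogonal idempotents $1_i$ in degree $0$, arrows $(i|j)\in1_iA1_j$ for adjacent $i,j$ in degree $1$, and loops $x_i\in1_iA1_i$ in degree $2$. One has $(i|j)(j|i)=x_i$, and all other products of basis elements of positive degree vanish.

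Let $\K$ be the bounded homotopy category of finitely generated graded projective $A$-modules, and put $P_i:=A1_i$. We normalise the grading shift by $\Hom(P_i,P_j\langle t\rangle)=(1_iA1_j)_t$. Write $X\approx Y$ if $Y$ is obtained from $X$ by applying shifts $\langle t\rangle[-t]$ to the summands in a direct sum decomposition. Let $\K_I$ be the triangulated subcategory generated by the $P_i\langle t\rangle$ with $i\in I$. It is the direct sum of the subcategories attached to the connected components of $I$.

The twisted braid group acts on $\K$, up to isomorphism of functors. Twists act by automorphisms of $A$. The generator $b_i$ acts by tensoring with the bimodule complex $A\to A1_i\otimes1_iA\langle2\rangle$, with $A$ in cohomological degree $0$. One has $b_iP_i\approx P_i[1]$, and $b_jP_i=P_i$ for distinct non-adjacent $i,j$. For adjacent $i,j$ one has $b_ib_jP_i\approx P_j$ and a triangle
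\begin{equation}\label{triangle}
P_j\langle1\rangle[-1]\longrightarrow b_jP_i\longrightarrow P_i\longrightarrow .
\end{equation}
The projection $b_iX\to X$ has its cone in $\K_{\{i\}}$. Composing such maps shows that
\begin{equation}\label{cone}
\text{for positive $g\in\Br_I$ and any $X$, there is a morphism $gX\to X$ with cone in $\K_I$.}
\end{equation}

\begin{lem}\label{lem:ribbon}
\begin{enumerate}[\normalfont(i)]
\item If $x\in W$ and $x\alpha_i=\alpha_j$, then $b_xP_i\approx P_j$. Hence for $i\in I$ we have $\Delta_IP_i\approx P_{i'}[1]$, where $\alpha_{i'}=-w_I\alpha_i$.
\item If a braid $q$ satisfies $qP_i\approx P_i[e]$ for all $i\in I$, then $qX\approx X[e]$ for all $X\in\K_I$.
\end{enumerate}
\end{lem}

\begin{proof}
(i): Induct on $\ell(x)$, the case of a twist being clear. Let $x=x's_k$ be reduced, so $k\neq i$. If $k$ is not adjacent to $i$, pass to $x'$. Otherwise $x'\alpha_i=\alpha_j+x\alpha_k$ is a negative root, so there is a reduced decomposition $x=x''s_is_k$. Then $x''\alpha_k=\alpha_j$ and $b_xP_i\approx b_{x''}P_k$. For the second claim write $\Delta_I=b_{w_Is_i}b_i$.

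(ii): We may assume that $I$ is connected. We have $qP_i\cong P_i\langle t_i\rangle[e-t_i]$ for some integers $t_i$. For adjacent $i,j$ the space $\Hom(qP_i,qP_j\langle1\rangle)$ is nonzero, so $t_i=t_j$. After an overall shift we thus have an equivalence fixing each $P_i$ with $i\in I$, given by a bimodule complex $Q$. We must show that it fixes each $X\in\K_I$.

Put $1_I:=\sum_{i\in I}1_i$. The complex $Q1_I$ has cohomology in degree $0$ only. It is therefore quasi-isomorphic to the bimodule $A1_I$, with the right action twisted by a graded automorphism $\sigma$ of $1_IA1_I$ that fixes each $1_i$. So $Q\otimes_AX$ is isomorphic in $\K$ to the complex obtained by applying $\sigma$ to the entries of the differential of $X$.

Now $\sigma$ scales $(i|j)$ by some $\lambda_{ij}$, and $x_i$ by $\lambda_{ij}\lambda_{ji}$. By connectedness it scales all $x_i$ by the same number $\lambda^2$. As $I$ is a tree, there are scalars $\tau_i$ with $\lambda_{ij}=\lambda\tau_i/\tau_j$. Rescaling each summand $P_i\langle t\rangle$ of $X$ by $\lambda^t/\tau_i$ gives the required isomorphism.
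\end{proof}

\begin{defn}
For $X\in\K$ and a vertex $l$, put
\[H_l^n(X):=\bigoplus_t\Hom\bigl(X,P_l\langle t\rangle[n-t]\bigr),\qquad\mu_l(X):=\min\{n:H_l^n(X)\neq0\},\qquad\mu(X):=\min_l\mu_l(X),\]
with $\min\varnothing=\infty$.
\end{defn}

These numbers are invariant under $\approx$, and $[1]$ raises them by one. We have $\mu_i(P_i)=0$, and $\mu_l(P_i)\geq1$ for $l\neq i$. The first two parts of the next lemma are lowest-degree versions of statements of Brav-Thomas \cite[\S3]{BT}.

\begin{lem}\label{lem:degree}
\begin{enumerate}[\normalfont(i)]
\item For all $w\in W$ and $X\in\K$ we have $\mu(X)\leq\mu(b_wX)\leq\mu(X)+1$.
\item If a positive braid $b$ is not right-divisible by $b_i$, then $\mu(bP_i)=0$.
\item If $0\neq X\in\K_J$ and $l\notin J$, then $\mu_l(X)>\mu(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i): Up to $\approx$, the object $b_i^{-1}P_l$ is $P_l$, or $P_l[-1]$, or $b_lP_i$. The last is an extension of $P_i$ by $P_l\langle1\rangle[-1]$, by \eqref{triangle}. Hence $\mu(b_iX)\geq\mu(X)$. The upper bound follows because $b_w$ right-divides $\Delta$ up to a twist, and $\mu(\Delta X)=\mu(X)+1$ by Lemma \ref{lem:ribbon}(i).

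(ii): Induct on the length of $b$, and write $b=b'b_j$ with $j\neq i$. If $j$ is not adjacent to $i$, then $bP_i=b'P_i$ and $b_i$ does not right-divide $b'$. So let $j$ be adjacent to $i$. If $b'=b''b_i$, then $bP_i\approx b''P_j$, and by the braid relation $b_j$ does not right-divide $b''$. Otherwise $H^0_l(b'P_i)\neq0$ for some $l$, by induction. Apply $b'$ to \eqref{triangle}. Since $H_l^{-1}(b'P_j)=0$ by (i), the space $H^0_l(b'P_i)$ injects into $H_l^0(bP_i)$.

(iii): Represent $X$ by a complex whose differential has entries of positive degree. Call $t+n$ the level of a summand $P_j\langle t\rangle[n]$ of one of its terms. The differential does not lower levels. Among the summands of least level $n_0$, pick one in the lowest cohomological degree. No component of the differential enters it, so the projection onto it is a chain map. This map is not null-homotopic, as its entry has degree $0$. Hence $\mu(X)\leq n_0$. Every nonzero map from $P_j$ to $P_l$ with $j\in J$ has positive degree, so $\mu_l(X)\geq n_0+1$.
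\end{proof}

\subsection{Delays}

In this subsection we fix a reduced braid $\psi$ and a vertex $l$.

\begin{defn}
An object $X$ \emph{has delay} $d\geq0$ if $\mu(\psi^{-d}X)=\mu_l(X)<\infty$.
\end{defn}

By Lemma \ref{lem:degree}(i) we always have $\mu(\psi^{-d}X)\leq\mu(X)\leq\mu_l(X)$. Consequently, if a direct sum has delay $d$, then so does a summand on which $\mu_l$ is least. If $l\notin J$, then by Lemma \ref{lem:degree}(iii) no object of $\K_J$ has a delay.

The following lemma is the main step. Its use of cones is modelled on categorical diagonalisation \cite{EH}, and its iteration resembles the periodicity theorem of Fine-Wilf \cite{FW}.

\begin{lem}\label{lem:delay}
Let $1\leq e\leq m$ and put $c:=m-e+1$. Suppose that $X$ has delay $d\geq c$ and that $Y\approx\psi^{-m}X[e]$. Then the cone of any morphism $Y\to X$ or $X\to Y$ has delay $d-c$.
\end{lem}

\begin{proof}
Delays are invariant under shifts, so we may assume that $\mu_l(X)=0$. By Lemma \ref{lem:degree}(i),
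\[\mu(Y)\geq\mu(\psi^{c-d}Y)=\mu(\psi^{1-e}\psi^{-d}X)+e\geq(1-e)+e=1,\]
and $\mu(\psi^{c-d}X)\geq0$. A shift $X'$ of the cone sits in a triangle $Y\to X\to X'\to$ or $X'\to X\to Y\to$. So $X'$ is an extension of $X$ and $Y[\pm1]$, whence $\mu(\psi^{c-d}X')\geq0$.

Moreover $H_l^0(Y)=0$. So $H_l^0(X')$ surjects onto $H^0_l(X)\neq0$ in the first case, and contains it in the second. Thus $\mu_l(X')\leq0$, and both inequalities are equalities.
\end{proof}

\subsection{Blocks}

\begin{defn}
Let $w'$ be convex with stable roots $\R_{J'}$, and let it be led by $z_1,\dots,z_r$. For $0\leq j\leq r$ it permutes the irreducible components of $\R_{I_j}$, where $\R_{I_0}=\R$ and $I_r=J'$. A \emph{block} is the set $I$ of simple roots of one orbit of such components, provided that $I\not\subseteq J'$.

Given a block $I$, let $j$ be least with $I\not\subseteq I_j$. Put $\theta(I):=\theta_j$ and $I^-:=I\cap I_j$. The blocks given by the orbits of components of $\R_{I^-}$ are the \emph{successors} of $I$. A \emph{period} of $I$ is an integer $m\geq1$ such that $e:=2m\theta(I)$ is an integer and $(-1)^e(w')^m$ acts on $\R_I$ as an element of $W_I$. For example, $\mathrm{ord}(w')$ is a period. The \emph{cost} $c(I)$ is the least value of $m-e+1$ over all periods.

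A \emph{chain} is a sequence of blocks, the first being an orbit of components of $\R$ and each later one a successor of the one before. Its cost is the sum of the costs of its blocks.
\end{defn}

\begin{prop}\label{prop:chains}
Let $w\sim w'$, where $w'$ is led by vectors whose arguments $\theta_1,\dots,\theta_r$ are increasing or decreasing. If no chain costs more than $d$, then $w$ satisfies \eqref{star}.
\end{prop}

\begin{proof}
If there are no blocks then $w$ is a twist and the claim is trivial, so assume $d\geq1$. In the increasing case put $u:=w'w_{J'}$ and $\psi:=b_w\Delta_J$. (A similar modification along the fixed roots is used in \cite{Du}.) In the decreasing case put $u:=w'$ and $\psi:=b_w$. Either way $\psi$ is reduced, and $(z_1,\dots,z_r,\rho_{J'})$ is a leading sequence for $u$ with weakly monotone arguments. By Lemmas \ref{lem:basic}(iii) and \ref{lem:ribbon}(i), there is a braid $a$ with
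\[\psi=ab_ua^{-1}\qquad\text{and}\qquad a\K_{J'}=\K_J.\]

Suppose that \eqref{star} fails. By Lemma \ref{lem:basic}(ii), some $b_i$ with $i\notin J$ does not right-divide $\psi^d$. By Lemma \ref{lem:degree}(ii) there is a vertex $l$ with $\mu_l(\psi^dP_i)=0$. With respect to $\psi$ and $l$, the object $\psi^dP_i$ has delay $d$.

We have $l\notin J$. Otherwise Lemma \ref{lem:ribbon}(i) would give $\psi^{-d}P_l\approx P_{l'}$ or $P_{l'}[-d]$ with $l'\in J$, and then $\mu_l(\psi^dP_i)\geq\mu_{l'}(P_i)\geq1$. So no object of $a\K_{J'}$ has a delay. Passing to a summand, we find an object of delay $d$ in $a\K_I$, where $I$ is the first block of a chain.

It now suffices to prove the following claim.
\begin{quote}
If $I$ is a block and $a\K_I$ contains an object of delay $d'\geq c(I)$, then $I$ has a successor $I'$ such that $a\K_{I'}$ contains an object of delay $d'-c(I)$.
\end{quote}
Indeed, as no chain costs more than $d$, the claim can be applied indefinitely. This is absurd, because successors are proper subsets.

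The element $w_{J'}$ acts on $\R_I$ as an element of $W_I$, so $u$ preserves $\R_I$. Write $u=yx$, where $y\in W_I$ and $x$ permutes $I$. This decomposition is reduced. Let $\delta$ be the twist of $W_I$ induced by $x$; conjugation by $b_x$ acts on $\Br_I$ as $\delta$. Let $j$ be least with $I\not\subseteq I_j$. The projections of $z_j,\dots,z_r,\rho_{J'}$ to the span of $I$ form a leading sequence for $y\delta$.

Take a period $m$ with $m-e+1=c(I)$. Lemma \ref{lem:rotation}, applied to $y\delta$, gives $(b_y\delta)^m=g\Delta_I^e\delta^m$. Here $g\in\Br_{I^-}$, and by monotonicity one of $g,g^{-1}$ is positive. Therefore
\[b_u^m=g\,q,\qquad q:=\Delta_I^eb_x^m.\]
The map $(-w_I)^ex^m$ permutes $I$. Since $m$ is a period, it acts on $\R_I$ as an element of $W_I$, so it fixes $I$ pointwise. Lemma \ref{lem:ribbon} now gives $qX\approx X[e]$, and hence
\[b_u^mX\approx gX[e]\qquad\text{for all }X\in\K_I.\]

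Let $X\in\K_I$ be such that $aX$ has delay $d'$, and put $Y:=ag^{-1}X$. Then $\psi^mY\approx aX[e]$. By \eqref{cone} there is a morphism between $aX$ and $Y$, in one direction or the other, whose cone lies in $a\K_{I^-}$. By Lemma \ref{lem:delay} this cone has delay $d'-c(I)$. Decompose it along the orbits of components of $\R_{I^-}$. One summand has the same delay, and it does not lie in $a\K_{J'}$. This proves the claim.
\end{proof}

\section{Minimally and maximally dominant elements}

Finally we deduce parts (ii) and (iii) of the Theorem by estimating the costs of chains. From now on $\tilde W$ is irreducible.

\subsection{Unfolding}

In types $\ty I_2(m)$, $^2\ty I_2(m)$, $^3\ty D_4$ and $^2\ty F_4$ the bound \eqref{old} already suffices. We may assume that $\ell(w)\geq1$. In type $^2\ty I_2(m)$ we have $|\R_+|<h$. In the other types $|\R_+|=h$ and $\ell(w)\geq2$. Indeed, an element of length one would lie in a proper standard parabolic subgroup, so it would have a stable root of full support and could not be convex. This proves (ii) in these types. It also proves (iii) in type $\ty G_2$, where $h-1=5$.

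The remaining types that are not simply laced are the untwisted types $\ty B_n,\ty F_4,\ty H_3,\ty H_4$. They embed in the groups of types $\ty A_{2n-1},\ty E_6,\ty D_6,\ty E_8$, each simple reflection going to a product of commuting simple reflections. We use the following standard properties of these embeddings \cite{Cr,Go,Lu}.
\begin{itemize}
\item They preserve reduced decompositions and longest elements of standard parabolic subgroups. They induce embeddings of braid monoids which commute with $\DG$.
\item The space $V$ embeds equivariantly in the larger reflection representation, and each positive root of the larger system projects to a positive multiple of a positive root of $\R$.
\item In types $\ty B_n$ and $\ty F_4$, the image of $W$ commutes with the diagram involution. In types $\ty H_3$ and $\ty H_4$, the larger root system is a union of two copies of $\R$ as a $W$-set.
\end{itemize}
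So convexity, the relation $\sim$ and leading sequences pass to the larger group, and \eqref{star} can be checked there. In these types, blocks and costs always refer to the larger system.

By Proposition \ref{prop:chains}, it remains to bound the costs of chains for the element given by Lemma \ref{lem:average}. We now call that element $w$. For a block $I$, let $U_I\subseteq V$ be the span of the projections of its roots. Then $\theta(I)$ is the least nonzero argument of $w$ on $U_I$ in the minimally dominant case, and the greatest one in the maximally dominant case. A block with $\theta(I)=1/2$ has $e=m$, so it costs $1$.

\begin{lem}\label{lem:orders}
Suppose that $w$ preserves a crystallographic root system.
\begin{enumerate}[\normalfont(i)]
\item Along a chain, the eigenvalues $\exp(2\pi\ii\theta(I))$ have distinct orders $o$, and $\sum\varphi(o)\leq\dim V_w$.
\item Let $\eta\in\{1,-1\}$, and let $o$ be the largest order of an eigenvalue of $\eta w$ on $U_I$. Then $w^{2o}$ acts on $\R_I$ as an element of $W_I$.
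\end{enumerate}
\end{lem}

\begin{proof}
(i): Roots are rational vectors. So a root orthogonal to an eigenspace is orthogonal to all of its Galois conjugates.

(ii): The subsystem of $\R$ spanning $U_I$ has $k$ components, say, which are permuted cyclically. So $o=ko'$, where $o'$ is the largest order of an eigenvalue of $(\eta w)^k$ on one component. Modulo $W_I$, the element $w^k$ acts on $\R_I$ as a diagram automorphism. Its square is trivial unless it is a triality on components of type $\ty D_4$. (In the folded cases it commutes with the diagram involution, so its square is always trivial.) An element of a triality coset has characteristic polynomial $\Phi_{12}$, $\Phi_6^2$ or $\Phi_3^2$, or else $\Phi_6$ or $\Phi_3$ times linear factors. So in that case $3$ divides $o'$.
\end{proof}

\begin{proof}[Proof of part (iii) of the Theorem]
Let $I$ be a block with $\theta(I)<1/2$. Then $\theta(I)=1/2-1/o$, with $o$ as in Lemma \ref{lem:orders}(ii) for $\eta=-1$. So $m=2o$ is a period, with $e=2o-4$, and $c(I)\leq5$. By Lemma \ref{lem:orders}(i) a chain has at most $\nu$ blocks.
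\end{proof}

For the rest of the paper $w$ is minimally dominant, and we prove (ii). A block with $\theta(I)=1/2$ now has no successors. In the crystallographic types $\theta(I)=1/o$, where $o$ is the largest order of an eigenvalue on $U_I$. We call $o$ the \emph{order} of $I$; it decreases strictly along a chain. The periods $2o$, $o$ and $o/2$ give
\begin{equation}\label{costs}
c(I)\leq\begin{cases}2o-3&\text{always},\\ o-1&\text{if $w^o$ acts on $\R_I$ as an element of $W_I$},\\ o/2&\text{if $o$ is even and $-w^{o/2}$ acts on $\R_I$ as an element of $W_I$}.\end{cases}
\end{equation}

\subsection{Classical types}

In type $\ty A_{n-1}$, each block corresponds to the roots supported on the cycles of $w$ of length at most $p$, for some cycle length $p$. It has order $p$ and costs at most $p-1$. So \eqref{star} holds as soon as
\[d\geq\sum_p(p-1),\]
where $p$ runs over the distinct cycle lengths. This sum is at most $n-1=h-1$.

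In types $\ty B_n$, $\ty D_n$, $^2\ty D_n$ and $^2\ty A_{n-1}$, the element $w$ is a signed permutation of $n$ coordinates. In the last type it is the negative of a permutation. A cycle of length $p$ has order $p$ if it is positive, and $2p$ if it is negative. Call a block of order $o$ \emph{principal} if it corresponds to all roots supported on the cycles of order at most $o$. If these roots form a system $\ty D_2$ whose components are not exchanged, then $o=2$, and we also call a block given by one component principal. The first block of a chain is principal.

Consider a principal block of order $o>2$. A generic eigenvector of argument $1/o$ vanishes on the cycles of smaller order. Its coordinates on the cycles of order $o$ are nonzero. Two of these agree up to sign only if they lie opposite each other in a positive cycle of even length. So a successor is either principal, or it is an orbit of mutually orthogonal roots supported on one positive cycle of even length $p=o$. In the latter case it has argument $2/p$ and period $p$. It therefore costs at most $p-3$, and it has no successors.

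Given a chain, charge the cost of each principal block of order $o$ to one cycle of order $o$. If the chain ends with a block that is not principal, charge both that block and the one before it to the cycle supporting it. Distinct principal blocks use distinct cycles. For even $o$ the second line of \eqref{costs} applies to a principal block. Hence a cycle of length $p$ is charged
\[\text{at most $2p-1$ if it is negative},\qquad\text{at most $2p-3$ if it is positive}.\]

In types $\ty B_n$ and $^2\ty D_n$, the total is thus at most $2n-1=h-1$.

In type $^2\ty A_{n-1}$, a negative cycle has odd length $p$, and $-w^p$ is a permutation. By the third line of \eqref{costs} it is charged at most $p$. So the total is at most $2n-3$ if a positive cycle is charged, and at most $n$ otherwise. Since $n\geq3$, both are at most $h-1$.

In type $\ty D_n$, the total is at most $2n-3=h-1$, unless at most two cycles are charged, all of them are negative, and their lengths sum to $n$. As $w$ has an even number of negative cycles, there are then exactly two. The last block has type $\ty D_p$ with $p\geq2$, and $w^p$ acts on it as $-1$. So it costs at most $p\leq2p-2$, and the total is again at most $2n-3$.

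\subsection{Exceptional types}

We use three known facts. First, the order of an eigenvalue of an element of $\tilde W$ divides one of the degrees of $\tilde W$ \cite{Sp}. Second, in type $\ty E_6$ an eigenvector for an eigenvalue of order $12$ is orthogonal to no root \cite{Sp}. Third, the elliptic elements of type $\ty E_6$ have characteristic polynomials $\Phi_{12}\Phi_3$, $\Phi_9$, $\Phi_6^2\Phi_3$, $\Phi_6\Phi_3\Phi_2^2$ and $\Phi_3^3$ \cite{Ca}. So they have no eigenvalue of order $4$, $5$ or $8$.

Let $o$ be the order of the first block of a chain. We bound its cost by \eqref{costs}.
\begin{itemize}
\item In types $\ty E_6$ and $\ty F_4$ it costs at most $o-1$.
\item In types $\ty E_7$ and $\ty E_8$ we have $-1\in\tilde W$. So it costs at most $o/2$ for even $o$, and at most $o-1$ for odd $o$.
\item In type $^2\ty E_6$ we have $-w\in\tilde W$, so $o\in\{2,3,4,6,8,10,12,18\}$. It costs at most $o/2$ for $o\in\{2,6,10,18\}$, at most $o-1$ for $o\in\{4,8,12\}$, and at most $3$ for $o=3$.
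\end{itemize}
The later blocks have distinct orders $o'<o$ with $\sum\varphi(o')\leq\dim V_w-\varphi(o)$, and each costs at most $2o'-3$. In types $\ty E_6$ and $^2\ty E_6$ there are no later blocks when $o=12$. We obtain the following bounds, each written as the cost of the first block plus the cost of the rest.
\[
\begin{array}{c|cccc|c}
&\varphi(o)\leq2&\varphi(o)=4&\varphi(o)=6&\varphi(o)=8&h-1\\\hline
\ty F_4&5+5&11+0&&&11\\
\ty E_6&5+6&11+0\ \text{ or }\ 7+1&8+0&&11\\
{}^2\ty E_6&3+8&11+0\ \text{ or }\ 7+9&9+0&&17\\
\ty E_7&3+9&6+10&9+1&&17\\
\ty E_8&3+16&6+17&9+9&15+0&29
\end{array}
\]

In types $\ty H_3$ and $\ty H_4$, the larger Weyl group contains $-1$. If the eigenvalue of the first block has order $o$, that block therefore costs at most $o/2$ for even $o$, and at most $o-1$ for odd $o$. This is at most $5$ in type $\ty H_3$, and at most $15$ in type $\ty H_4$. A successor $I$ can only exist if the first argument is less than $1/2$, and then $\dim U_I\leq\rk-2\leq2$. So either $\theta(I)=1/2$ or $U_I$ is a single rotation plane, and in both cases $I$ has no successors. Its cost is at most the order of $w$ on $U_I$, which is at most $2$ and $10$ respectively. The totals are at most $7\leq h-1=9$ and $25\leq h-1=29$.

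This completes the proof of part (ii), and of the Theorem. \qed

\end{document}
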